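\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Independent electrons in open quantum systems:
the Landauer-B\"uttiker formula from one wave packet per channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Landauer-B\"uttiker formula is derived from the steady state expression
for the current using only Plancherel's theorem and the fundamental theorem of
calculus. The Fermi-Dirac state of a channel is the time integral of a single
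wave packet, so the current is read off from the scattering of that packet.
No stationary scattering theory is needed. The proof covers trace class
couplings and reservoirs of any spectral multiplicity, with or without time
reversal symmetry. Strict positivity of the entropy production follows in the
same generality.
\end{abstract}

\section{Introduction}

The Landauer-B\"uttiker formula \cite{BILP}, \cite{B} gives the steady
currents through a mesoscopic sample in terms of the probabilities of
transmission between the reservoirs attached to it. The theory of
non-equilibrium steady states (NESS) \cite{Ru} gives a different expression
for the same currents. For independent electrons it involves only one-particle
operators. The sample and the $N$ reservoirs, before they are coupled, are
described by
\begin{equation}\label{model}
\cH=\cH_{\cS}\oplus\bigoplus_{j=1}^{N}\cH_{j},\qquad
H_{0}=H_{\cS}\oplus\bigoplus_{j=1}^{N}H_{j}.
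\end{equation}
Let $\Pi_{j}$ be the orthogonal projection onto $\cH_{j}$ and
$\Pi_{0}=\sum_{j=1}^{N}\Pi_{j}$. Reservoir $j$ has inverse temperature
$\beta_{j}>0$ and chemical potential $\mu_{j}\in\R$, so that the initial
density of the reservoirs is
\begin{equation}\label{F}
F=\sum_{j=1}^{N}f_{j}(H_{0})\Pi_{j},\qquad
f_{j}(E)=\frac{1}{1+e^{\beta_{j}(E-\mu_{j})}}.
\end{equation}
After the coupling $V$ is turned on, the hamiltonian is $H=H_{0}+V$. With the
M{\o}ller operators
\begin{equation}\label{moller}
\Omega_{\pm}=\operatorname*{s-lim}_{t\to\mp\infty}e^{itH}e^{-itH_{0}}\Pi_{0},
\end{equation}
the steady charge current leaving reservoir $k$ is \cite{N}, \cite{AJPP}
\begin{equation}\label{current}
j_{k}=ie\Tr(\rho[V,\Pi_{k}]),\qquad \rho=\Omega_{+}F\Omega_{+}^{*},
\end{equation}
where $-e$ is the electron charge. The problem is to pass from
(\ref{current}), which contains $\Omega_{+}$, to a formula containing only the
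scattering matrix.

This was done by Nenciu \cite{N} and by Aschbacher, Jak\v{s}i\'c, Pautrat and
Pillet \cite{AJPP}, in both cases by stationary scattering theory. The
computation in \cite{N} is short, but it is given at a formal level. It rests
on generalized eigenfunctions of $H$, the Lippmann-Schwinger equation, the
stationary formula for the transition matrix and a principal value integral,
for which the coupling has to be smooth in the energy. Cornean, Neidhardt,
Wilhelm and Zagrebnov \cite{CNWZ} extended the result to hamiltonians which
are not semibounded, by way of Cayley transforms. A time dependent proof is due
to Ben S\^aad and Pillet \cite{BSP}. It builds on \cite{AEGSS} and uses Mourre
theory and propagation estimates in the reservoirs. The papers \cite{AJPP},
\cite{CNWZ}, \cite{BSP} also allow couplings more singular than those of
\cite{N}, which we do not consider.

The purpose of this note is to prove the results of \cite{N} without any of
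these tools. In each channel take the wave packet whose amplitude in the energy
representation is the square root of the Fermi-Dirac function. By Plancherel's
theorem, $F$ is obtained by emitting these packets uniformly in time, at the
rate $1/2\pi$. The current is therefore $1/2\pi$ times the total charge they
transfer between $t=-\infty$ and $t=+\infty$, and this charge is given by the
definition of the scattering operator. Turning these two sentences into a proof
takes a few lines, and no regularity in the energy is required.

The ingredients have a history. Describing a Fermi sea as a train of wave
packets is familiar in physics; see Martin and Landauer \cite{ML}, and also
\cite{BCG}, \cite{LS}. There the spectrum is cut into bands, orthonormal
packets are formed in each band, and the current is computed in a lead. The
Plancherel identity we use is the one behind Rosenblum's lemma in trace class
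scattering theory (\cite{Ro}, \cite[Section XI.3]{RS}), and integrating a time
derivative along a scattering orbit goes back to Cook's method. Formula
(\ref{balance}) below is a form of the abstract Landauer-B\"uttiker formula of
\cite{AJPP}. Our contribution is the observation that one packet per channel,
translated continuously in time, evaluates the trace (\ref{current}) exactly.

Section 2 fixes the hypotheses and recalls the facts needed to define the
scattering matrix. Section 3 proves the main result of \cite{N}. Section 4
treats $N$ reservoirs of arbitrary multiplicity, the energy current and the
entropy production.

\section{The model and its scattering operator}

The space $\cH$ is separable, with scalar product linear in the second
argument. We assume that
\begin{itemize}
\item $\dim\cH_{\cS}<\infty$;
\item each $H_{j}$ is self-adjoint, nonnegative and purely absolutely
continuous;
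\item $V$ is self-adjoint and of trace class, with trace norm $\|V\|_{1}$.
\end{itemize}
In particular $D(H)=D(H_{0})$. All the finite rank couplings of \cite{N},
including direct contacts between reservoirs, are allowed.

By the spectral theorem we may write
\begin{equation}\label{channels}
\cH_{j}=\bigoplus_{a\in A_{j}}L^{2}(\sigma_{a},dE),
\end{equation}
with $H_{j}$ acting as multiplication by $E$. Here the $A_{j}$ are disjoint, at
most countable index sets and the $\sigma_{a}\subset[0,\infty)$ are Borel sets.
We call the indices $a$ \emph{channels}, say that $a$ is open at $E$ if
$E\in\sigma_{a}$, and write $u_{a}(E)$ for the component of $u\in\cH$ in
channel $a$. In the basic case of two single channel reservoirs, $A_{1}=\{1\}$
and $A_{2}=\{2\}$.

The one result we quote from scattering theory is the Kato-Rosenblum theorem
\cite[Theorem XI.8]{RS}. It is also the starting point of \cite{N}, and it is
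needed to state the formula. Since $V$ is of trace class, the limits
(\ref{moller}) exist, map $\Pi_{0}\cH$ isometrically onto the absolutely
continuous subspace of $H$, and satisfy
$e^{-itH}\Omega_{\pm}=\Omega_{\pm}e^{-itH_{0}}$.

Consequently $S=\Omega_{-}^{*}\Omega_{+}$ is unitary on $\Pi_{0}\cH$ and
commutes with $H_{0}$. It therefore acts as
\begin{equation}\label{SE}
(Su)_{a}(E)=\sum_{b}S_{ab}(E)u_{b}(E),\qquad S(E)=1-2\pi iT(E),
\end{equation}
where, for almost every $E$, $S(E)$ is a unitary matrix indexed by the channels
open at $E$. The second equality defines the transition matrix. We put
$T_{ab}(E)=0$ unless both $a$ and $b$ are open at $E$.

Finally, let $\phi\in\Pi_{0}\cH$ and $\psi(t)=e^{-itH}\Omega_{+}\phi$. Since
$\Omega_{+}\phi=\Omega_{-}S\phi$, the definition (\ref{moller}) says that
\begin{equation}\label{asymp}
\lim_{t\to-\infty}\|\psi(t)-e^{-itH_{0}}\phi\|=0,\qquad
\lim_{t\to+\infty}\|\psi(t)-e^{-itH_{0}}S\phi\|=0.
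\end{equation}

\section{The Landauer-B\"uttiker formula}

The main result of \cite{N} is the following.

\begin{proposition}\label{main}
For two single channel reservoirs with $\sigma_{1}=\sigma_{2}=\sigma_{0}$,
\begin{equation}\label{LB}
j_{1}=-2\pi e\int_{\sigma_{0}}\bigl(f_{1}(E)-f_{2}(E)\bigr)|T_{12}(E)|^{2}\,dE.
\end{equation}
\end{proposition}

\begin{proof}
The number of reservoirs and channels plays no role until the last step, so we
leave it arbitrary until then. For $a\in A_{j}$ let $\phi_{a}$ be the vector
with component $\sqrt{f_{j}(E)}$ in channel $a$ and no other component. Since
$f_{j}$ decays exponentially, $\phi_{a}\in D(H_{0})$. Put
\[
\phi_{a}(t)=e^{-itH_{0}}\phi_{a},\qquad
\psi_{a}(t)=\Omega_{+}\phi_{a}(t)=e^{-itH}\Omega_{+}\phi_{a}.
\]

\emph{Step 1. For every trace class operator $B$,}
\begin{equation}\label{trace}
2\pi\Tr(FB)=\sum_{a}\int_{\R}\langle\phi_{a}(t),B\phi_{a}(t)\rangle\,dt,
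\end{equation}
\emph{with absolute convergence.} Indeed, the function
\[
t\mapsto\langle\phi_{a}(t),u\rangle
=\int_{\sigma_{a}}e^{itE}\sqrt{f_{j}(E)}\,u_{a}(E)\,dE
\]
is a Fourier transform, so Plancherel's theorem gives
\begin{equation}\label{planch}
\sum_{a}\int_{\R}\langle u,\phi_{a}(t)\rangle\langle\phi_{a}(t),v\rangle\,dt
=2\pi\langle u,Fv\rangle,\qquad u,v\in\cH.
\end{equation}
This is (\ref{trace}) for $B=|v\rangle\langle u|$. A general $B$ is a sum
$\sum_{n}s_{n}|v_{n}\rangle\langle u_{n}|$ with unit vectors $u_{n},v_{n}$ and
$\sum_{n}|s_{n}|<\infty$. For unit vectors, the Schwarz inequality and the case
$u=v$ of (\ref{planch}) bound the left side of (\ref{planch}), with absolute
values inserted, by $2\pi$. Fubini's theorem thus allows us to sum over $n$.

\emph{Step 2. For every bounded self-adjoint $Q$ commuting with $H_{0}$,}
\begin{equation}\label{balance}
2\pi i\Tr(\rho[V,Q])=\sum_{a}\bigl(\langle S\phi_{a},QS\phi_{a}\rangle
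-\langle\phi_{a},Q\phi_{a}\rangle\bigr).
\end{equation}
Apply (\ref{trace}) to $B=i\Omega_{+}^{*}[V,Q]\Omega_{+}$. The vector
$\psi_{a}(t)$ lies in $D(H)=D(H_{0})$ and solves
$i\psi_{a}'=(H_{0}+V)\psi_{a}$, so the integrand is
\[
\langle\psi_{a}(t),i[V,Q]\psi_{a}(t)\rangle
=\frac{d}{dt}\langle\psi_{a}(t),Q\psi_{a}(t)\rangle .
\]
By (\ref{asymp}), and because $Q$ commutes with $e^{-itH_{0}}$, the function
$\langle\psi_{a}(t),Q\psi_{a}(t)\rangle$ tends to
$\langle\phi_{a},Q\phi_{a}\rangle$ at $-\infty$ and to
$\langle S\phi_{a},QS\phi_{a}\rangle$ at $+\infty$. This proves
(\ref{balance}).

\emph{Step 3.} For two single channel reservoirs, (\ref{balance}) with
$Q=\Pi_{1}$ reads
\[
j_{1}=\frac{e}{2\pi}\int_{\sigma_{0}}
\Bigl(f_{1}\bigl(|S_{11}|^{2}-1\bigr)+f_{2}|S_{12}|^{2}\Bigr)dE .
\]
The first row of $S(E)$ is a unit vector, so
$1-|S_{11}|^{2}=|S_{12}|^{2}=4\pi^{2}|T_{12}|^{2}$, and (\ref{LB}) follows.
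\end{proof}

\section{Extensions and strict positivity of the entropy production}

We return to the general model of Section 2. The reservoirs may have different
spectra and infinite multiplicity, as happens for half spaces. The role of
$|T_{12}|^{2}$ is now played by the squared Hilbert-Schmidt norms of the blocks
of $T(E)$,
\begin{equation}\label{tau}
\tau_{kj}(E)=\sum_{a\in A_{k}}\sum_{b\in A_{j}}|T_{ab}(E)|^{2}.
\end{equation}

The particle current is $\cI_{k}=-j_{k}/e$. The energy current is
$\Phi_{k}=-i\Tr(\rho[V,H_{k}])$, where $H_{k}$ is identified with
$\Pi_{k}H_{0}$. Since $H_{k}$ may be unbounded, we specify the meaning of this
trace. For bounded self-adjoint $Q$, cyclicity gives
\begin{equation}\label{imform}
-i\Tr(\rho[V,Q])=2\im\Tr(Q\rho V).
\end{equation}
The operator $H\rho=\Omega_{+}H_{0}F\Omega_{+}^{*}$ is bounded, hence so is
$H_{k}\rho=\Pi_{k}(H\rho-V\rho)$. We therefore set
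$\Phi_{k}=2\im\Tr(H_{k}\rho V)$. This is always defined, and it agrees with the
commutator expression whenever $H_{k}V$ is of trace class.

\begin{proposition}\label{general}
The functions $\tau_{kj}$ are integrable on $[0,\infty)$, and
\begin{align}
\cI_{k}&=2\pi\int_{0}^{\infty}\sum_{j=1}^{N}
\bigl(f_{k}(E)-f_{j}(E)\bigr)\tau_{kj}(E)\,dE,\label{LBN}\\
\Phi_{k}&=2\pi\int_{0}^{\infty}\sum_{j=1}^{N}
\bigl(f_{k}(E)-f_{j}(E)\bigr)E\,\tau_{kj}(E)\,dE.\label{LBE}
\end{align}
\end{proposition}

\begin{proof}
i. \emph{Integrability.} This is an issue only for infinitely many channels. It
is a weak form of a classical bound (see \cite{Y}), but it also follows from
(\ref{trace}). By (\ref{asymp}), $\|\psi_{a}(t)-\phi_{a}(t)\|^{2}$ tends to $0$
at $-\infty$ and to $\|(S-1)\phi_{a}\|^{2}$ at $+\infty$. Its derivative is
\[
-2\re\frac{d}{dt}\langle\phi_{a}(t),\psi_{a}(t)\rangle
=-2\im\langle\phi_{a}(t),V\Omega_{+}\phi_{a}(t)\rangle .
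\]
Hence (\ref{trace}) with $B=V\Omega_{+}$ gives
\[
4\pi^{2}\sum_{j,k}\int_{0}^{\infty}f_{j}\tau_{kj}\,dE
=\sum_{a}\|(S-1)\phi_{a}\|^{2}
=-4\pi\im\Tr(FV\Omega_{+})\leq4\pi\|V\|_{1}.
\]
The $\tau_{kj}$ do not depend on the chemical potentials. Letting all
$\mu_{j}\to+\infty$, we obtain
$\sum_{j,k}\int\tau_{kj}\,dE\leq\|V\|_{1}/\pi$ by monotone convergence.

ii. \emph{A sum rule.} As $S(E)$ is unitary, $T(E)$ is normal, so
$\sum_{b}|T_{ab}|^{2}=\sum_{b}|T_{ba}|^{2}$ for each $a$. Summing over
$a\in A_{k}$ we get, for almost every $E$,
\begin{equation}\label{sumrule}
\sum_{j=1}^{N}\tau_{kj}(E)=\sum_{j=1}^{N}\tau_{jk}(E),
\end{equation}
and all the terms are finite by i.

iii. \emph{The currents.} Take $Q=q(H_{0})\Pi_{k}$ in (\ref{balance}), with $q$
a bounded real Borel function. A channel $b\in A_{j}$ with $j\neq k$
contributes
\[
4\pi^{2}\int_{0}^{\infty}qf_{j}\sum_{a\in A_{k}}|T_{ab}|^{2}\,dE
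\]
to the right side. Since the columns of $S(E)$ are unit vectors, a channel
$b\in A_{k}$ contributes
\[
\int_{\sigma_{b}}qf_{k}\Bigl(\sum_{a\in A_{k}}|S_{ab}|^{2}-1\Bigr)dE
=-4\pi^{2}\int_{0}^{\infty}qf_{k}\sum_{a\notin A_{k}}|T_{ab}|^{2}\,dE .
\]
We sum over $b$, which is justified by i, and then use (\ref{sumrule}):
\begin{align}
-i\Tr(\rho[V,Q])
&=2\pi\int_{0}^{\infty}q\sum_{j\neq k}(f_{k}\tau_{jk}-f_{j}\tau_{kj})\,dE
\nonumber\\
&=2\pi\int_{0}^{\infty}q\sum_{j=1}^{N}(f_{k}-f_{j})\tau_{kj}\,dE.\label{LBq}
\end{align}
The choice $q=1$ gives (\ref{LBN}). For (\ref{LBE}) take
$q(E)=E\,1_{[0,n]}(E)$ and let $n\to\infty$. Then
$Q\rho=1_{[0,n]}(H_{0})H_{k}\rho$ converges strongly to $H_{k}\rho$, so
$Q\rho V\to H_{k}\rho V$ in trace norm. By (\ref{imform}) the left side of
(\ref{LBq}) tends to $\Phi_{k}$. On the right side dominated convergence
applies, because each $Ef_{j}(E)$ is bounded on $[0,\infty)$.
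\end{proof}

It remains to discuss the entropy production, which for this model is
\cite{N}, \cite{FMU}
\begin{equation}\label{ep}
\sigma=-\sum_{k=1}^{N}\beta_{k}(\Phi_{k}-\mu_{k}\cI_{k}).
\end{equation}

\begin{corollary}
One has $\sigma\geq0$. If there are $j_{0},k_{0}$ such that
$(\beta_{j_{0}},\mu_{j_{0}})\neq(\beta_{k_{0}},\mu_{k_{0}})$ and
$\tau_{j_{0}k_{0}}>0$ on a set of positive Lebesgue measure, then $\sigma>0$.
\end{corollary}

\begin{proof}
This is the concavity argument of \cite{N}, written as an identity. Let
$f(x)=(1+e^{x})^{-1}$ and $x_{j}=\beta_{j}(E-\mu_{j})$. By Proposition
\ref{general},
\[
\sigma=2\pi\int_{0}^{\infty}\sum_{j,k}
\bigl(f(x_{j})-f(x_{k})\bigr)x_{k}\,\tau_{kj}\,dE .
\]
By (\ref{sumrule}), $\sum_{j,k}(c_{k}-c_{j})\tau_{kj}=0$ for any numbers
$c_{1},\dots,c_{N}$. Add this to the integrand, with
$c_{j}=x_{j}f(x_{j})-\int_{0}^{x_{j}}f(s)\,ds$. The result is
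\begin{equation}\label{epD}
\sigma=2\pi\int_{0}^{\infty}\sum_{j,k}D(x_{j},x_{k})\,\tau_{kj}\,dE,\qquad
D(x,y)=\int_{x}^{y}\bigl(f(x)-f(s)\bigr)ds .
\end{equation}
Since $f$ is strictly decreasing, $D\geq0$, and $D(x,y)>0$ for $x\neq y$. Thus
$\sigma\geq0$. Under the additional hypotheses, $x_{j_{0}}-x_{k_{0}}$ is a
nonzero affine function of $E$, so it has at most one zero. The term
$D(x_{k_{0}},x_{j_{0}})\tau_{j_{0}k_{0}}$ in (\ref{epD}) is then positive on a
set of positive measure, and $\sigma>0$.
\end{proof}

\end{document}
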